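\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\vep}{{\varepsilon}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Multiplier Ideals and the $V$-Filtration]
{Multiplier Ideals and the $V$-Filtration\\ without Hodge Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Budur, Musta\c{t}\u{a} and
Saito which identifies the multiplier ideals of an arbitrary subscheme
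of a smooth complex variety with the ideals induced by the
$V$-filtration. One inclusion comes from Cartan's homotopy formula on
an embedded resolution, together with Serre's theorem on coherent
cohomology. The other comes from the decay of a Gaussian integral.
From the theory of $\cD$-modules we use only the conditions which
define the $V$-filtration.
\end{abstract}
\maketitle

\bigskip
\centerline{\bf Introduction}

\bigskip\noindent
A closed subscheme of a smooth complex variety determines two
filtrations of the structure sheaf. One consists of its multiplier
ideals, and the other is induced by the $V$-filtration of
M.~Kashiwara [13] and B.~Malgrange [17]. That they agree was shown by
N.~Budur and M.~Saito [2] for hypersurfaces, and by Budur,
M.~Musta\c{t}\u{a} and Saito [1] in general. Both proofs rest on mixed
Hodge modules. For hypersurfaces, B.~Dirks and Musta\c{t}\u{a} [7]
later found a proof which uses holonomic $\cD$-modules and direct
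images instead. In this paper we prove the general theorem without
either theory.

Let $X$ be a connected smooth complex variety of dimension $n$, and
$Z$ the closed subscheme defined by any nonzero coherent ideal $\fa$.
The statements below are local. So we take $X=\Spec R$ affine, with
coordinates $x_1,\dots,x_n$ (i.e. an \'etale map to $\bA^n$), and fix
generators $f_1,\dots,f_r$ of $\fa$. Let $X'=X\times\bA^r$, with
coordinates $t_1,\dots,t_r$ on the second factor. The direct image of
$\cO_X$ by the graph of $f=(f_1,\dots,f_r)$ is the $\cD_{X'}$-module
$$
B=R[y_1,\dots,y_r]\,\delta,
$$
where $\delta$ is a free generator and $y_j$ stands for
$\partial_{t_j}$, see (1.1). It has the $V$-filtration along
$X\times\{0\}$, see (1.2), and one puts
$V^\alpha\cO_X=\{g: g\delta\in V^\alpha B\}$.

By Hironaka [11], there is a projective birational morphism
$\pi:Y\to X$, which is an isomorphism over $X\setminus Z$, such that
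$Y$ is smooth and
$$
\fa\,\cO_Y=\cO_Y(-D),\qquad D=\textstyle\sum_i m_iE_i\quad(m_i>0),
$$
where $E=\sum_iE_i$ has simple normal crossings. The multiplier ideals
are
$$
\cJ(X,\alpha Z)=\pi_*\cO_Y(K_{Y/X}-\lfloor\alpha D\rfloor)
\quad\text{for}\ \alpha>0,
$$
and $\cJ(X,\alpha Z)=\cO_X$ for $\alpha\le0$. A jumping coefficient is
a number $\alpha$ with $\cJ(X,\alpha Z)\ne\cJ(X,(\alpha-\vep)Z)$ for
all $\vep>0$. The result to be proved is Theorem~1 of [1].

\medskip\noindent
{\bf Theorem~1.}
{\it For every $\alpha\in\bQ$ and $0<\vep\ll1$,
$$
V^\alpha\cO_X=\cJ(X,(\alpha-\vep)Z),\qquad
V^{\alpha+\vep}\cO_X=\cJ(X,\alpha Z).
$$
In particular, $V^\alpha\cO_X=\cJ(X,\alpha Z)$ unless $\alpha$ is a
jumping coefficient.}

\medskip
We deduce it from a statement in which the $V$-filtration does not
occur. Let $s=-\sum_j\partial_{t_j}t_j$, and define
$$
U^k=\textstyle\sum_{\nu\in\bN^r}\cD_X\cdot\fa^{k+|\nu|}y^\nu\delta
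\subset B\qquad(k\in\bZ),
$$
where $\fa^j=R$ for $j\le0$. For a nonzero $g\in R$, put
$$
a_i(g)=\ord_{E_i}g+\ord_{E_i}K_{Y/X}+1,\qquad
c(g)=\min_i\,a_i(g)/m_i,
$$
with $c(g)=+\infty$ if $Z$ is empty. Thus $c(1)$ is the log-canonical
threshold.

\medskip\noindent
{\bf Theorem~2.}
{\it Let $g\in R$ be nonzero.

\smallskip\noindent
{\rm (a)} For every $k\ge0$ there is a product $b(s)$ of factors of
the form $m_is+a_i(g)+\ell$, with $\ell\in\bN$, such that
$b(s)g\delta\in U^k$.

\smallskip\noindent
{\rm (b)} Let $\alpha>0$ and $k\ge2\alpha$. If $b(s)g\delta\in U^k$ for
a nonzero polynomial $b$ whose roots are real and $\le-\alpha$, then
$c(g)\ge\alpha$.}

\medskip
For (a) we regard $g\,dx_1\wedge\dots\wedge dx_n$ as a class in a
twisted logarithmic de Rham complex on $Y$. Cartan's formula shows
that multiplication by $m_is+e$ raises the order of a class along
$E_i$ from $e$ to $e+1$. We are free to choose the component at each
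step, so we can move to a twist for which Serre vanishing holds. There
every class is represented by a global form, and this gives the
functional equation. For (b) we substitute $y_j=\lambda\bar f_j$. The
functional equation then becomes an ordinary differential equation in
$\lambda$ for an integral of $|g|^2e^{-\lambda|f|^2}$.

The Bernstein-Sato polynomial $b_f(s)$ of [1] is the monic generator
of the ideal of polynomials $b$ with $b(s)\delta\in U^1$. We also
recover Theorem~2 of [1], together with an estimate of the type
obtained by B.~Lichtin [16] for $r=1$ and by J.~Lee [15] in general.

\medskip\noindent
{\bf Corollary~1.}
{\it Assume $Z\ne\emptyset$. Every root of $b_f(-s)$ has the form
$(a_i(1)+\ell)/m_i$ with $\ell\in\bN$. The smallest root is $c(1)$, and
each jumping coefficient less than $c(1)+1$ is a root.}

\medskip
Besides resolution of singularities and the basic formalism of sheaf
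cohomology, the only theorem we quote is that of Serre, recalled in
(2.3). The existence of the $V$-filtration is presupposed by the
statement of Theorem~1, and is not used for Theorem~2.

In Sect.~1 we express the $V$-filtration by functional equations.
Sect.~2 contains the proof of Theorem~2(a), and Sect.~3 the remaining
proofs. In Sect.~4 we compare the argument with earlier ones and
indicate the origin of its ingredients.

\medskip\noindent
{\bf Convention.}
Cohomology is taken in the Zariski topology. A quasi-coherent sheaf on
an affine variety is identified with its module of global sections.
Functions and forms on $X$ are viewed on $Y$ by pull-back. Divisors
have integer coefficients of any sign, and $0\in\bN$.

\bigskip\bigskip
\centerline{\bf 1. $V$-Filtration and functional equations}

\bigskip\noindent
This section recalls the definitions and draws one formal consequence
from them.

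\medskip\noindent
{\bf 1.1.~The module $B$.}
Put $h=\sum_jy_jf_j$. For $u\in R[y]$, the action of $\cD_{X'}$ on $B$
is given by
$$
\begin{gathered}
\partial_{x_l}(u\delta)=\Big(\frac{\partial u}{\partial x_l}
-u\frac{\partial h}{\partial x_l}\Big)\delta,\\
\partial_{t_j}(u\delta)=y_ju\delta,\qquad
t_j(u\delta)=\Big(f_ju-\frac{\partial u}{\partial y_j}\Big)\delta.
\end{gathered}
\leqno(1.1.1)
$$
The operator $s$ commutes with $\cD_X$, and
$$
s(u\delta)=(Su)\delta,\quad\text{where}\quad
S=\sum_jy_j\frac{\partial}{\partial y_j}-h.
\leqno(1.1.2)
$$
Let $V^k\cD_{X'}$ be the sum of the $\cD_X\partial_t^\nu t^\mu$ with
$|\mu|-|\nu|\ge k$. Since
$\partial_t^\nu t^\mu\delta=f^\mu y^\nu\delta$, we have
$U^k=(V^k\cD_{X'})\delta$. So the $U^k$ form a decreasing sequence of
$V^0\cD_{X'}$-modules whose union is $B$.

\medskip\noindent
{\bf 1.2.~The filtration $V$.}
The $V$-filtration of $B$ is the exhaustive decreasing filtration,
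indexed discretely and left-continuously by $\bQ$, with the following
properties (the normalization is that of [1]):

\smallskip\noindent
(i) each $V^\alpha B$ is a finitely generated $V^0\cD_{X'}$-module;

\noindent
(ii) $V^k\cD_{X'}\cdot V^\alpha B\subset V^{\alpha+k}B$ for all $k$ and
$\alpha$;

\noindent
(iii) if $\alpha\gg0$, this inclusion is an equality for all $k>0$;

\noindent
(iv) $s+\alpha$ is nilpotent on
$\Gr_V^\alpha B=V^\alpha B/V^{>\alpha}B$.

\medskip\noindent
{\bf 1.3.~Lemma.}
{\it An element $w\in B$ lies in $V^\alpha B$ if and only if, for every
$k\ge0$, there is a nonzero polynomial $b$ whose roots are rational
and $\le-\alpha$, such that $b(s)w\in U^k$.}

\medskip\noindent
{\it Proof.}
Choose $\beta$ for which (iii) holds. By (i),
$V^\beta B\subset U^{-j}$ for some $j>0$, and hence
$V^{\beta+j+k}B\subset U^k$ for $k\ge0$. If $w\in V^\alpha B$, then by
(iv) and discreteness a product of factors $s+\gamma$ with rational
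$\gamma\ge\alpha$ carries $w$ into $V^{\beta+j+k}B$. So the condition
is necessary.

If $w\notin V^\alpha B$, then $w$ has a nonzero class in
$\Gr_V^\gamma B$ for some $\gamma<\alpha$. By (iv), any $b(s)$ with
roots $\le-\alpha$ is invertible on $\Gr_V^\gamma B$, so that
$b(s)w\notin V^\alpha B$. But $U^k\subset V^\alpha B$ for $k\gg0$, by
(ii) applied to $\delta$. So the condition fails.

\bigskip\bigskip
\centerline{\bf 2. Logarithmic de Rham complexes}

\bigskip\noindent
In this section we attach a vector space $W_G$ to each divisor $G$
supported on $E$, and derive Theorem~2(a) from two properties of these
spaces.

\medskip\noindent
{\bf 2.1.~The spaces $W_G$.}
Let $L=\bC(X)=\bC(Y)$. The formulas of (1.1) apply also to
$B_L=L[y]\delta\supset B$. Take new variables $\xi_1,\dots,\xi_n$, and
let $\Omega_L^p[y,\xi]$ be the space of polynomials in $y,\xi$ whose
coefficients are rational $p$-forms. Define
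$$
\Phi=h+\textstyle\sum_l\xi_lx_l,\qquad\nabla=d-d\Phi\wedge,
$$
where $d$ treats $y$ and $\xi$ as constants. Then $\nabla^2=0$. The
operator $S$ of (1.1.2) commutes with $\nabla$, because
$[S,d]=dh\wedge{}=[S,d\Phi\wedge]$.

Write $dx=dx_1\wedge\dots\wedge dx_n$, and define a $\bC$-linear map
$$
\tau:\Omega^n_L[y,\xi]\to B_L,\qquad
\tau(u\,\xi^\kappa dx)=\partial_x^\kappa(u\delta)
\quad(u\in L[y],\ \kappa\in\bN^n).
$$
It satisfies
$$
\tau S=s\tau,\qquad\tau\nabla=0.
\leqno(2.1.1)
$$
The first equality follows from (1.1.2). For the second, let
$\omega_l$ be the contraction of $dx$ with $\partial_{x_l}$. Then
$$
\nabla(u\,\xi^\kappa\omega_l)=\Big(\frac{\partial u}{\partial x_l}
-u\frac{\partial h}{\partial x_l}-\xi_lu\Big)\xi^\kappa dx,
$$
and $\tau$ sends this to zero by (1.1.1).

For a divisor $G$ supported on $E$, consider the following subsheaves
of the constant sheaves $\Omega_L^p[y,\xi]$ on $Y$:
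$$
C_G^p=\bigoplus_{\nu\in\bN^r,\ \kappa\in\bN^n}
\Omega_Y^p(\log E)(-G-|\nu|D)\,y^\nu\xi^\kappa\qquad(0\le p\le n).
$$
The differential $d$ preserves $\Omega_Y^\bullet(\log E)(-G')$ for any
divisor $G'$ supported on $E$. In particular, since $f_j$ is a section
of $\cO_Y(-D)$, the form $df_j$ is a section of
$\Omega^1_Y(\log E)(-D)$. It follows that $\nabla$ and $S$ preserve
$C_G$. Thus $(C_G,\nabla)$ is a complex of sheaves of $\bC$-vector
spaces, with an endomorphism $S$.

By (2.1.1), $\tau$ is a morphism from this complex to the constant
sheaf $B_L$ placed in degree $n$. It induces a map on hypercohomology,
and we set
$$
W_G=\operatorname{Im}\big(\tau:\bH^n(Y,C_G)\to B_L\big).
$$
These maps are compatible with the inclusions $C_{G'}\subset C_G$ for
$G'\ge G$. Every global section of the top term $C_G^n$ defines a class
in $\bH^n(Y,C_G)$, so
$$
\tau(\Gamma(Y,C_G^n))\subset W_G.
\leqno(2.1.2)
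$$
If the sheaves $C_G^p$ have no higher cohomology, then their global
sections compute the hypercohomology, and (2.1.2) is an equality.

\medskip\noindent
{\bf 2.2.~Lemma.}
{\it If $e$ is the coefficient of $E_i$ in $G$, then}
$$
(m_is+e)W_G\subset W_{G+E_i}.
$$

\noindent
{\it Proof.}
Let $Q=C_G/C_{G+E_i}$. Its terms are the restrictions of the $C_G^p$
to $E_i$. In view of (2.1.1) and the exact sequence
$$
\bH^n(Y,C_{G+E_i})\to\bH^n(Y,C_G)\to\bH^n(Y,Q),
$$
it suffices to show that $m_iS+e$ is homotopic to zero on $Q$.

Near a point of $E_i$, choose coordinates $z_1,\dots,z_n$ with
$E_i=\{z_1=0\}$ and $E=\{z_1\cdots z_{n'}=0\}$. Let
$v=z_1\partial/\partial z_1$. The contraction $\iota_v$ is an
$\cO_Y$-linear antiderivation of $\Omega_Y^\bullet(\log E)$, so it acts
on $Q$. For a logarithmic $1$-form $\eta$, the function
$(\iota_v\eta)|_{E_i}$ is the residue of $\eta$ along $E_i$, which does
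not depend on the coordinates. Hence the local contractions glue to an
operator $\iota$ of degree $-1$ on $Q$.

Cartan's formula $d\iota_v+\iota_vd=\Lie_v$ gives
$$
\nabla\iota_v+\iota_v\nabla=\Lie_v-v(\Phi).
$$
If $G'$ is supported on $E$ and has coefficient $e'$ along $E_i$, then
$$
(\Lie_v-e')\,\Omega_Y^p(\log E)(-G')\subset
z_1\Omega_Y^p(\log E)(-G').
\leqno(2.2.1)
$$
Indeed, $\Lie_v$ kills the forms $dz_l/z_l$ $(l\le n')$ and $dz_l$
$(l>n')$, multiplies the monomial equation of $G'$ by $e'$, and maps
$\cO_Y$ into $z_1\cO_Y$.

Taking $G'=G+|\nu|D$ in (2.2.1), we see that $\Lie_v$ acts on $Q$ as
$e+m_i\sum_jy_j\partial/\partial y_j$. Applying (2.2.1) to the $f_j$
with $G'=D$, and to the $x_l$ with $G'=0$, we see that $v(\Phi)$ acts
on $Q$ as $m_ih$. Therefore $\nabla\iota+\iota\nabla=m_iS+e$, as
required.

\medskip\noindent
{\bf 2.3.~Lemma.}
{\it There is a divisor $G_0$ supported on $E$ such that
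$W_{G_0+kD}\subset U^k$ for every $k\ge0$.}

\medskip\noindent
{\it Proof.}
We use Serre's theorem ([10], III, 5.2 and 5.3): on a scheme
projective over a noetherian ring, the cohomology modules of a
coherent sheaf are finitely generated, and the higher ones vanish
after twisting by a sufficiently high power of an ample line bundle.

Let $H$ be a $\pi$-ample divisor. As $X$ is smooth, $\pi_*H$ is
Cartier, and $A=H-\pi^*\pi_*H$ is a $\pi$-ample divisor supported on
$E$. Since the $f_j$ generate $\cO_Y(-D)$, they define a closed
embedding
$$
Y':=\Spec_Y\textstyle\bigoplus_{j\ge0}\cO_Y(-jD)
\hookrightarrow Y\times\bA^r.
$$
So $Y'$ is projective over $R[T_1,\dots,T_r]$, and the pull-back of
$A$ to $Y'$ is ample. The pull-back of a coherent sheaf $\cF$ on $Y$
has the graded cohomology modules $\bigoplus_{j\ge0}H^q(Y,\cF(-jD))$,
on which $T_1,\dots,T_r$ act as $f_1,\dots,f_r$. By Serre's theorem on
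$Y'$, there is an integer $N$ such that
$$
H^q(Y,\Omega_Y^p(\log E)(NA-jD))=0\quad
\text{for}\ q>0\ \text{and}\ p,j\ge0.
\leqno(2.3.1)
$$
Put $M_j=\Gamma(Y,\Omega_Y^n(\log E)(NA-jD))$. By the same theorem,
$\bigoplus_{j\ge0}M_j$ is finitely generated. Hence, for any
sufficiently large $j_0$, we have $M_{j_0+j}=\fa^jM_{j_0}$ for all
$j\ge0$.

Choose such a $j_0$ so large that $G_0:=j_0D-NA\ge E$. The elements of
$M_{j_0}$ are then regular $n$-forms on $Y$. They are also regular on
$X$, because $\pi$ is an isomorphism over the complement of a subset of
codimension at least $2$. Thus
$$
M_{j_0+j}\subset\fa^j\,dx\quad\text{for}\ j\ge0.
\leqno(2.3.2)
$$
Cohomology on $Y$ commutes with direct sums, so (2.3.1) gives equality
in (2.1.2) for $G=G_0+kD$. By (2.3.2) we conclude that
$$
W_{G_0+kD}=\sum_{\nu,\kappa}\tau(M_{j_0+k+|\nu|}\,y^\nu\xi^\kappa)
\subset\sum_{\nu,\kappa}\partial_x^\kappa(\fa^{k+|\nu|}y^\nu\delta)
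=U^k.
$$

\medskip\noindent
{\bf 2.4.~Proof of Theorem~2(a).}
Let $G=\sum_ia_i(g)E_i$. By the definition of the $a_i(g)$, the form
$g\,dx$ is a global section of
$\Omega_Y^n(\log E)(-G)=\Omega_Y^n(E-G)$. So
$g\delta=\tau(g\,dx)\in W_G$ by (2.1.2). Since the $U^k$ decrease, we
may enlarge $k$ and assume that
$$
G_0+kD=G+\textstyle\sum_i\ell_iE_i\quad\text{with all}\ \ell_i\ge0.
$$
Adding the components one at a time, we get from (2.2) and (2.3)
$$
\prod_i\prod_{0\le\ell<\ell_i}\big(m_is+a_i(g)+\ell\big)\cdot g\delta
\in W_{G_0+kD}\subset U^k.
$$
This proves Theorem~2(a).

\medskip\noindent
{\bf 2.5.~Example.}
Let $X=\bA^n$, and let the $f_j$ be homogeneous of degree $m$, with the
origin as their only common zero. Let $\fm$ be the ideal of the origin,
and $\pi$ its blow-up. Here $\Omega_Y^p(\log E)$ is a sum of copies of
$\cO_Y(pE)$. For $e\ge n$ the terms of $C_{eE}$ therefore have no higher
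cohomology, and
$$
W_{eE}=\textstyle\sum_\nu\cD_X\cdot\fm^{e-n+m|\nu|}y^\nu\delta.
$$
If $\fm^{N+mj}\subset\fa^{1+j}$ for all $j\ge0$, then (2.2) shows that
$b_f(s)$ divides $\prod_{0\le\ell<N}(ms+n+\ell)$. For $n=2$ and the
ideals $(x_1^2,x_2^2)$ and $\fm^2$ we can take $N=3$ and $N=2$. This
gives $(s+1)(s+\frac32)(s+2)$ and $(s+1)(s+\frac32)$, which are exactly
the $b$-functions computed in [1], 4.6.

\bigskip\bigskip
\centerline{\bf 3. Gaussian integrals and proof of Theorem 1}

\bigskip\noindent
We now prove Theorem~2(b), and then combine the results. We write
$|f|^2=\sum_j|f_j|^2$, and integrate with respect to the measure on $X$
which is Lebesgue measure in the coordinates $x_1,\dots,x_n$.

\medskip\noindent
{\bf 3.1.~Proof of Theorem~2(b).}
To $w=u(x,y)\delta\in B$ we associate the smooth function
$$
\widehat w(x,\lambda)=u\big(x,\lambda\overline{f(x)}\big)\,
e^{-\lambda|f(x)|^2}\qquad(x\in X,\ \lambda>0).
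$$
The holomorphic derivatives $\partial_{x_l}$ kill the $\bar f_j$. So
(1.1.1) and (1.1.2) give
$$
\widehat{Pw}=P\widehat w\quad(P\in\cD_X),\qquad
\widehat{sw}=\lambda\partial_\lambda\widehat w.
\leqno(3.1.1)
$$
Fix a smooth function $\varphi\ge0$ on $X$ with compact support, and
put
$$
I_w(\lambda)=\int_X\varphi\,\bar g\,\widehat w,\qquad
I(\lambda)=I_{g\delta}(\lambda)=\int_X\varphi\,|g|^2e^{-\lambda|f|^2}.
$$

We claim that $I_w(\lambda)=O(\lambda^{-k/2})$ as $\lambda\to\infty$
for every $w\in U^k$. We may assume $w=Pw_0$, where $P\in\cD_X$ and
$w_0=f^\mu y^\nu\delta$ with $|\mu|=k+|\nu|$. Integration by parts moves
$P$ onto $\varphi\bar g$, which does not depend on $\lambda$. The claim
then follows from the bound
$$
|\widehat{w_0}|\le\lambda^{-k/2}\,(\lambda|f|^2)^{|\nu|+k/2}
e^{-\lambda|f|^2}\le\text{const}\cdot\lambda^{-k/2}.
$$

Let $\beta<\alpha$. Applying the claim to $w=b(s)g\delta$, and using
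(3.1.1) and $k\ge2\alpha$, we obtain
$$
b(\lambda\partial_\lambda)I=O(\lambda^{-\beta}).
$$
Suppose that a smooth function $F$ satisfies
$(\lambda\partial_\lambda+\gamma)F=O(\lambda^{-\beta})$ with
$\gamma>\beta$. Then
$(\lambda^\gamma F)'=O(\lambda^{\gamma-\beta-1})$, and integrating from
$1$ to $\lambda$ gives $F=O(\lambda^{-\beta})$. We can thus remove the
linear factors of $b$ one by one. So $I=O(\lambda^{-\beta})$ for every
$\beta<\alpha$. As $I$ is also bounded near $0$, Tonelli's theorem gives
$$
\Gamma(\beta)\int_X\varphi\,\frac{|g|^2}{|f|^{2\beta}}
=\int_0^\infty\lambda^{\beta-1}I(\lambda)\,d\lambda<\infty
\quad\text{for}\ 0<\beta<\alpha.
\leqno(3.1.2)
$$

Take a general point of $E_i$, with local equation $z_1$ for $E_i$,
and choose $\varphi$ positive at the image of this point. Near the
point, the pull-back of the density on the left of (3.1.2) is
comparable to $|z_1|^{2(a_i(g)-1-\beta m_i)}$. Its integrability forces
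$a_i(g)>\beta m_i$. Letting $\beta$ tend to $\alpha$, we get
$c(g)\ge\alpha$.

\medskip\noindent
{\bf 3.2.~Proof of Theorem~1.}
For a nonzero $g\in R$ and $\alpha\in\bQ$ we have
$$
g\in V^\alpha\cO_X\iff c(g)\ge\alpha.
\leqno(3.2.1)
$$
Indeed, if $c(g)\ge\alpha$, the polynomials of Theorem~2(a) have
rational roots $\le-\alpha$, and (1.3) shows that
$g\delta\in V^\alpha B$. The converse follows from (1.3) and
Theorem~2(b) if $\alpha>0$, and from $c(g)>0$ otherwise.

On the other hand, $g$ lies in $\cJ(X,\alpha Z)$ exactly when
$a_i(g)-1\ge\lfloor\alpha m_i\rfloor$ for all $i$. In other words,
$$
g\in\cJ(X,\alpha Z)\iff c(g)>\alpha.
\leqno(3.2.2)
$$
The finite values of $c(g)$ lie in the discrete set
$\bigcup_im_i^{-1}\bZ$. So for small $\vep>0$, independent of $g$, the
condition $c(g)\ge\alpha$ is equivalent to $c(g)>\alpha-\vep$, and
$c(g)>\alpha$ is equivalent to $c(g)\ge\alpha+\vep$. Theorem~1 now
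follows by comparing (3.2.1) with (3.2.2).

\medskip\noindent
{\bf 3.3.~Proof of Corollary~1.}
The first assertion is Theorem~2(a) with $g=1$ and $k=1$. It implies
that all roots of $b_f(-s)$ are at least $c:=c(1)$. By (3.2.1),
$\delta\in V^cB$, and hence $U^1\subset V^{c+1}B$. Let $\alpha<c+1$ be
a jumping coefficient. By Theorem~1, some $g\delta$ has a nonzero class
in $\Gr_V^\alpha B$. This class is killed by $b_f(s)$, since
$$
b_f(s)g\delta=g\,b_f(s)\delta\in U^1\subset V^{>\alpha}B.
$$
So $b_f(-\alpha)=0$ by (1.2)(iv). This applies in particular to
$\alpha=c$.

\bigskip\bigskip
\centerline{\bf 4. Relation with other proofs}

\bigskip\noindent
{\bf 4.1.~The proof in [1].}
There the theorem is transported from $Y$ to $X$ by a direct image of
bifiltered $\cD$-modules. This requires the calculation of $V$ in the
normal crossing case, the strictness of the direct image for the Hodge
filtration and $V$ together, and the decomposition theorem for Hodge
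modules. Strictness is reduced to codimension one by deformation to
the normal cone. None of these steps is needed above. Hodge modules
are also used in [1] for the results on complete intersections
(Theorems~3 and~4 there), which we have not considered.

\medskip\noindent
{\bf 4.2.~The method of Kashiwara and Lichtin.}
The proof in [7], also presented in [3], is the closest earlier proof.
It treats $r=1$, and the division of Theorem~2 into a bound for roots
and an integrability statement is taken from it. Its bound follows
Kashiwara [12] and Lichtin [16]. One takes the direct image of a
coherent $\cD_Y$-module, estimates its characteristic variety, and
shows by an isotropy argument that a certain quotient is holonomic.

As Lee [15] explains, the corresponding modules are not holonomic for
$r>1$. He constructs direct images over sheaves of rings attached to
the $V$-filtration, and proves that they preserve coherence. In this
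way he bounds the $b$-function of any element of $B$ in terms of its
pull-back to a resolution, which may even be an orbifold. Theorem~2(a)
is an estimate of the same kind, and what we claim for it is the
simpler proof. Lemmas (2.2) and (2.3) replace the normal crossing
calculation and the finiteness theory for direct images, and they work
for all $r$ at once.

\medskip\noindent
{\bf 4.3.~Origin of the ingredients.}
If $\xi_l$ is read as $\partial_{x_l}$, then $C_G$ is a logarithmic
version of the usual complex computing a direct image by $\pi$. For
hypersurfaces, related complexes were used with Hodge modules by
Musta\c{t}\u{a} and Popa [19] and by Chen and Musta\c{t}\u{a} [5]. The
use of the residue to compare logarithmic de Rham complexes whose
twists differ by one component is classical, see Deligne [6] and
Esnault and Viehweg [9], \S2. The function $h=\sum_jy_jf_j$ was applied
to $b_f(s)$ in [18], and to the $V$-filtration in [4].

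The passage from a functional equation to integrability by means of
integration by parts goes back to Bernstein. It was applied to the
log-canonical threshold by Koll\'ar [14], 10.6, and to multiplier
ideals in [8] and [7]. Those arguments use the powers $|f|^{2s}$ of a
single function. The substitution $y=\lambda\bar f$ in (3.1) adapts the
idea to several functions.

\bigskip
\end{document}
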